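# A trace identity proves the speed–noise uncertainty principle for momentum methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi, Razaviyayn and Jovanović proved that, for every two-step momentum method on strongly convex quadratics, settling time times noise amplification is at least of order $\kappa^2$. We give a short, self-contained proof with the same constants. It never computes the variance and uses no stability criterion. The sum of the impulse response does not depend on the momentum parameters, and a one-line trace identity bounds that sum in terms of the variance. The same proof works for any number of steps.

## 1. The theorem

We use the setting of [1]. Let $\mathcal Q$ be the class of quadratic functions on $\mathbb R^n$ whose Hessian has smallest eigenvalue $m>0$ and largest eigenvalue $L$. Put $\kappa=L/m$. For real constants $\alpha,\beta,\gamma$, consider

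$$
x_{t+1}=x_t+\beta(x_t-x_{t-1})-\alpha\nabla f\big(x_t+\gamma(x_t-x_{t-1})\big)+\sigma_w w_t, \tag{1}
$$

where the $w_t$ are uncorrelated, with mean zero and identity covariance. *Iterate noise* means $\sigma_w=\sigma$, and *gradient noise* means $\sigma_w=\alpha\sigma$.

The method has *rate* $\rho<1$ if its noiseless error is $O(\mathrm{poly}(t)\rho^t)$ from every initial condition. Equivalently, all eigenvalues of its iteration matrix have modulus at most $\rho$. The *settling time* and the *noise amplification* are

$$
T=\frac1{1-\rho},\qquad J=\lim_{t\to\infty}\mathbb E\|x_t-x^\star\|^2,
$$

where $x^\star$ minimizes $f$. This limit exists, so it equals the time average used in [1]. Let $J_{\max}$ and $J_{\min}$ be the extreme values of $J$ over $\mathcal Q$.

The main result of [1], called there the uncertainty principle, consists of four inequalities.

**Theorem 1** ([1, Theorem 2]). *If (1) has rate $\rho$ on every $f\in\mathcal Q$, then*

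$$
TJ_{\max}\ge (n-1)M+N,\qquad TJ_{\min}\ge M+(n-1)N \tag{2}
$$

*in each of the following cases.*

*(i) For any $\sigma_w$, with*
$$M=\sigma_w^2\,\frac{\kappa^2}{64},\qquad N=\sigma_w^2\,\frac{\sqrt\kappa+1}{2}.$$

*(ii) For gradient noise, with*
$$M=\frac{\sigma^2}{L^2}\,\frac{\kappa^2}{4},\qquad N=\frac{\sigma^2}{L^2}\max\Big\{\frac{\kappa^2}{T^3},\frac14\Big\}.$$

## 2. Previous work and what is new

Before [1], the same authors established such a tradeoff for the heavy-ball and Nesterov methods with $T=O(\sqrt\kappa)$ [2]. Van Scoy and Lessard [3] designed a heavy-ball family for gradient noise and gave numerical evidence that it is Pareto optimal.

The only proof of Theorem 1 that I know is the original one. It has five ingredients:

1. The Jury criterion, which describes stability and rate $\rho$ by two triangles in a coefficient plane (Lemmas 1–3 of [1]).
2. An extremal argument over the inner triangle (Proposition 1).
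3. The solution of a Lyapunov equation, expressed through distances to the sides of the outer triangle (Theorem 5, whose calculation is omitted there).
4. A plane-geometric construction that compares two of those distances (Section VI-B).
5. Convexity of the resulting formula and the location of its minimum (Appendix B).

**What is new is the proof in Section 3.** It replaces these ingredients by a telescoping sum, a trace identity, and the value of the characteristic polynomial at $1$. It treats both noise models with one inequality and quotes no outside result.

Because nothing in it depends on the geometry of quadratic polynomials, it also proves the principle for $k$-step methods (Section 4). That extension is listed as ongoing work in the conclusion of [1]. The appendix gives short proofs of the three companion results, Theorems 1, 3 and 4 of [1]. The main proof does not use the appendix.

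**Credit for the tools.** The inequality in Lemma 2 is not new. It is a Nikolskii-type inequality for rational functions, usually obtained from reproducing kernels; see Baranov and Zarouf [4]. We prove it directly, in the standard input-normal coordinates of systems theory. Bounding the rate by evaluating the characteristic polynomial at $1$ is an idea of Arjevani, Shalev-Shwartz and Shamir [5]. Three-step methods and averaged outputs were studied in [6, 7]. I cite those two papers from memory and claim no priority for the cases they cover.

## 3. The proof

The lemma says that a linear recurrence of order $k$ and settling time $T$ obeys the Cauchy–Schwarz inequality as if it had fewer than $2kT$ terms.

**Lemma 2.** *Let $A$ be a real $k\times k$ matrix whose eigenvalues have modulus at most $\rho=1-1/T<1$. Let $b,c\in\mathbb R^k$ and $h_t=c^\top A^tb$. Then*

$$
\Big(\sum_{t\ge0}h_t\Big)^2\le k(2T-1)\sum_{t\ge0}h_t^2 .
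$$

*Proof.* We may assume that $b,Ab,A^2b,\dots$ span $\mathbb R^k$, since restricting to their span can only lower $k$. Then $P=\sum_t (A^tb)(A^tb)^\top$ is positive definite. Replacing $(A,b,c)$ by $(P^{-1/2}AP^{1/2},\,P^{-1/2}b,\,P^{1/2}c)$ preserves $h$ and the eigenvalues, and makes $P=I$. Hence $\sum h_t^2=\|c\|^2$, and splitting off the first term of $P$ gives $bb^\top=I-AA^\top$.

Put $R=(I-A)^{-1}$. Its eigenvalues have modulus at most $T$, and $RA=R-I$. Therefore

$$
\|Rb\|^2=\operatorname{tr}\big(RR^\top-(R-I)(R-I)^\top\big)=2\operatorname{tr}R-k\le k(2T-1).
$$

Since $\sum h_t=c^\top Rb$, Cauchy–Schwarz finishes the proof. ∎

**Proof of Theorem 1.** Use an orthonormal eigenbasis of the Hessian, with eigenvalues $\lambda_1,\dots,\lambda_n$. In a coordinate with eigenvalue $\lambda$, the response of the error to a unit impulse is

$$
h_{-1}=0,\quad h_0=1,\qquad h_{t+1}-h_t=(\beta-\gamma\alpha\lambda)(h_t-h_{t-1})-\alpha\lambda h_t . \tag{3}
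$$

Up to a vanishing transient, the error is the convolution of $h$ with the noise. Hence

$$
J=\sigma_w^2\sum_{i=1}^nV(\lambda_i),\qquad\text{where } V(\lambda)=\sum_{t\ge0}h_t^2\ \ge\ h_0^2=1 .
$$

Sum (3) over $t\ge0$. The left side telescopes to $-1$ and the momentum term to $0$, so $\alpha\lambda\sum h_t=1$. Apply Lemma 2 to the $2\times2$ matrix that maps $(h_t,h_{t-1})$ to $(h_{t+1},h_t)$, with $b=c=(1,0)^\top$. This gives

$$
T\,V(\lambda)\ge\frac1{4\alpha^2\lambda^2}. \tag{4}
$$

The characteristic polynomial $p_\lambda(z)=(z-r)(z-s)$ of (3) has $|r|,|s|\le\rho$ and $p_\lambda(1)=\alpha\lambda$. This value is positive, because $p_\lambda$ has no root in $[1,\infty)$. Thus

$$
T^{-2}=(1-\rho)^2\le\alpha m\le\alpha L\le(1+\rho)^2\le4. \tag{5}
$$

It remains to read off the constants.

(i) By (5), $\alpha m\le4/\kappa$, so (4) gives $TV(m)\ge\kappa^2/64$. Also by (5), $\sqrt\kappa\le(1+\rho)/(1-\rho)=2T-1$. So $TV(\lambda)\ge T\ge(\sqrt\kappa+1)/2$ for every $\lambda$.

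(ii) By (4), $\alpha^2TV(\lambda)\ge1/(4\lambda^2)$. This equals $\kappa^2/(4L^2)$ at $\lambda=m$ and is always at least $1/(4L^2)$. By (5), we also have $\alpha^2TV(\lambda)\ge\alpha^2T\ge\kappa^2/(L^2T^3)$.

In both cases, the eigenvalue $m$ contributes at least $M$ to $TJ$, and every eigenvalue contributes at least $N$. Every $f\in\mathcal Q$ has one eigenvalue equal to $m$, and some $f\in\mathcal Q$ has $n-1$ of them. This proves (2). ∎

## 4. Any number of steps

Consider the method

$$
x_{t+1}=\sum_{j=0}^{k-1}\beta_jx_{t-j}-\alpha\nabla f\Big(\sum_{j=0}^{k-1}\gamma_jx_{t-j}\Big)+\sigma_ww_t,
\qquad y_t=\sum_{j=0}^{k-1}\eta_jx_{t-j},
$$

with real coefficients such that $\sum\beta_j=\sum\gamma_j=\sum\eta_j=1$. The output $y_t$ may be the iterate, an average of the last $k$ iterates, or the point where the gradient is evaluated (the choice in [3]). Let $J_y=\lim_t\mathbb E\|y_t-x^\star\|^2$.

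**Theorem 3.** *If this method has rate $\rho=1-1/T<1$ on $f\in\mathcal Q$, then*

$$
J_y\ge\frac{\sigma_w^2}{\alpha^2k(2T-1)}\sum_{i=1}^n\frac1{\lambda_i^2}.
$$

*In particular, $TJ_y\ge\sigma_w^2\kappa^2/(2k\,4^k)$. For gradient noise, $TJ_y\ge\sigma^2\kappa^2/(2kL^2)$.*

*Proof.* In a coordinate with eigenvalue $\lambda$, let $h$ be the impulse response of the iterate and put $H=\sum h_t$. Summing the recurrence gives $H-1=H-\alpha\lambda H$, so $H=1/(\alpha\lambda)$.

The impulse response $\sum_j\eta_jh_{t-j}$ of the output also sums to $H$. It has the form $c^\top A^tb$, with $A$ the $k\times k$ companion matrix. Lemma 2 gives the first claim. For the other two, keep only the term $\lambda_i=m$ and note that $0<\alpha L=p_L(1)\le2^k$, where $p_L$ is now the characteristic polynomial of degree $k$. ∎

For $k=2$ these constants are again $1/64$ and $1/4$.

## Appendix. The companion bounds

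We return to method (1), assume $n\ge2$, and keep the notation of Section 3. In terms of the roots of $p_\lambda$, we have $h_t=\sum_{j=0}^t r^js^{t-j}$.

### A. The general upper bound

**Proposition A** ([1, Theorem 1]). *If (1) has rate $\rho$, then $J\le\sigma_w^2\,nT^3(1+\rho^2)/(1+\rho)^3$. For gradient noise, $J\le\sigma^2nT^3(1+\rho)(1+\rho^2)/L^2$.*

*Proof.* We have $V\le\sum_t(t+1)^2\rho^{2t}=(1+\rho^2)/(1-\rho^2)^3$. For gradient noise, also use $\alpha L\le(1+\rho)^2$ from (5). ∎

### B. The linear lower bound

Let $\tau>0$. A real monic quadratic $p$ has both roots in $|z|<\tau$ exactly when $p(0)<\tau^2$ and $p(\pm\tau)>0$. For nonreal roots, this holds because $p(0)$ is their squared modulus and $p>0$ on $\mathbb R$. For real roots, $p(\pm\tau)>0$ says that both lie in the same component of $\mathbb R\setminus\{\pm\tau\}$, and $p(0)<\tau^2$ selects the middle one.

For $p=p_\lambda$ these conditions are affine in $\lambda$. Hence *the largest root modulus over $[m,L]$ is attained at an endpoint*. In particular, the spectral radius of the iteration is the same for all $f\in\mathcal Q$.

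**Proposition B** ([1, Theorem 3]). *If this spectral radius equals $\rho<1$, then*

$$
J_{\max}\ge\sigma_w^2\Big(\frac{(n-1)T}{2(1+\rho)^2}+1\Big),\qquad
J_{\min}\ge\sigma_w^2\Big(\frac{T}{2(1+\rho)^2}+n-1\Big).
$$

*Proof.* Take an endpoint at which $|r|=\rho$. Since $h_t-sh_{t-1}=r^t$, the triangle inequality in $\ell^2$ gives

$$(1+\rho)^2V\ge\frac1{1-\rho^2}\ge \frac T2 .$$

Every eigenvalue has $V\ge1$. Now count as at the end of Section 3, with this endpoint in place of $m$. ∎

### C. The matching upper bounds

Let $T=1/(1-\rho)\ge(\sqrt\kappa+1)/2$. The parameters of [1, Theorem 4] are

$$
\alpha=\frac{(1+\rho)(1+s)}L,\quad\beta=\rho s,\quad\gamma=0,
\qquad\text{where }\ \theta=\frac{1+\rho}{1-\rho},\quad s=\frac{\kappa-\theta}{\kappa+\theta}.
$$

**Proposition C** ([1, Theorem 4]). *This method has rate $\rho$ and satisfies the following bounds.*

| Case | $J_{\max}$ is at most | $J_{\min}$ is at most |
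|---|---|---|
| $T\le(\kappa+1)/2$ | $\sigma_w^2\,n\kappa(\kappa+1)/(2T)$ | $\sigma_w^2\,\kappa(\kappa+n-1)/T$ |
| $T\ge(\kappa+1)/2$ | $\sigma_w^2\,nT$ | $2\sigma_w^2\,(1+(n-2)/\kappa)\,T$ |
| gradient noise | $\sigma^2n\kappa(\kappa+1)/(L^2T)$ | $2\sigma^2\kappa(\kappa+4n-7)/(L^2T)$ |

*Proof.* Put

$$
\phi=\frac\kappa\theta=\frac{1+s}{1-s},\qquad S=\theta+\phi,\qquad D=(\theta+1)(\phi+1)=\kappa+1+S .
$$

Then $\alpha m=(1-\rho)(1-s)=4/D$ and $1-\beta=2S/D$. The roots of $p_m$ are $\rho,s$, and those of $p_L$ are $-\rho,-s$. Since $1\le\kappa\le\theta^2$, we have $1/\theta\le\phi\le\theta$, that is, $|s|\le\rho$. By the endpoint property, the rate is $\rho$.

Here, and only here, we use the exact variance. Write $p_\lambda=z^2+az+\beta$ and $g_j=\sum_t h_th_{t+j}$. Multiplying (3) by $h_{t+1}$, $h_t$ and $h_{t-1}$ and summing gives the Yule–Walker equations

$$
g_0+ag_1+\beta g_2=1,\qquad g_1+ag_0+\beta g_1=0,\qquad g_2+ag_1+\beta g_0=0 .
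$$

Adding them with weights $1,\ \pm(1-\beta),\ -\beta$ gives $(1-\beta)\,p_\lambda(\pm1)\,(g_0\pm g_1)=1$. For our parameters, $p_\lambda(1)=\alpha\lambda$ and $p_\lambda(-1)=\alpha(m+L-\lambda)$. Since $V=g_0$,

$$
\sigma_w^2V(\lambda)=W\Big(\frac m\lambda+\frac m{m+L-\lambda}\Big),\qquad W=\frac{\sigma_w^2D^2}{16S}.
$$

The bracket is largest at the endpoints of $[m,L]$ and smallest at the midpoint. So

$$
J_{\max}=nW\Big(1+\frac1\kappa\Big),\qquad J_{\min}=2W\Big(1+\frac1\kappa\Big)+\frac{4(n-2)W}{\kappa+1}. \tag{6}
$$

We bound $W$ using $\theta+1=2T$ and $\kappa+1-S=(\theta-1)(\phi-1)$.

- If $T\le(\kappa+1)/2$, then $\phi\ge1$, so $S\ge2T$ and $D\le2(\kappa+1)\le4\kappa$. Hence $W\le\sigma_w^2\kappa(\kappa+1)/(4T)$.
- If $T\ge(\kappa+1)/2$, then $\phi\le1$, so $D\le2S$ and $D\le4T$. Hence $W\le\sigma_w^2T/2$.
- For gradient noise, $W=\sigma^2/(m^2S)\le\sigma^2\kappa^2/(L^2T)$, because $S\ge\theta\ge T$.

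Substitute into (6). The first two rows of the table follow from $1+1/\kappa\le2$. The third follows with $2n-3$ in place of $4n-7$, and $2n-3\le4n-7$. ∎

**Remark.** The constants $1/64$ and $1/4$ in $M$ cannot be increased. Take this method with $T=(\sqrt\kappa+1)/2$, so that $\kappa^2=(1+\rho)^4T^4$, and let $\kappa\to\infty$. Proposition A gives $TJ_{\max}\le(1/64+o(1))\,\sigma_w^2n\kappa^2$. For gradient noise it gives $TJ_{\max}\le(1/4+o(1))\,\sigma^2n\kappa^2/L^2$. Now compare with (2) for large $n$.
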